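# $B_s\to e^+e^-$ and a wide scalar neutrino resonance in $b\bar b$ production

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tau sneutrino with $R$-parity violating couplings $\lambda_{131}$ and $\lambda'_{333}$ can appear as a resonance in $e^+e^-\to b\bar b$, and it has been proposed that this resonance is several GeV wide. We show that the same couplings induce $B_s\to e^+e^-$ at one loop, even when they are exactly aligned with the $b$ quark. We obtain the amplitude in closed form; it grows logarithmically with the charged Higgs mass. Barring a cancellation, it gives $|\lambda_{131}\lambda'_{333}|<2.7\times10^{-3}\,[m_{\tilde\nu}/100\text{ GeV}]^2$. This is about 30 times below the original bound, and 2 to 3.6 times below the tree-level bound from current data. Top decays then limit the width of a sneutrino LSP at the $Z$ mass to 0.23 GeV. No such resonance, whatever its width, removes the deficit in $A_{FB}(b)$.

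---

Searches for supersymmetry usually rely on pair production, which limits their mass reach to half the collision energy. If $R$-parity is not imposed, the superpotential may contain

$$W=\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k , \tag{1}$$

and a sneutrino can be formed singly in $e^+e^-$ annihilation [1]. Erler, Feng and Polonsky [2] studied the case in which only $\lambda\equiv\lambda_{131}$ and $\lambda'\equiv\lambda'_{333}$ are non-zero. They found that the data of the time allowed a $b\bar b$ resonance with a large cross section and a width of several GeV. They also found that a resonance under the $Z$ improved the electroweak fit.

LEP II saw no anomaly in $b\bar b$ production [3], but it ran at a limited set of energies. LHC pair production searches still do not constrain a slepton that is the lightest superpartner (LSP) and decays through $LQD^c$ [4]. Here we show that rare $B_s$ decays and top decays strongly restrict the scenario of Ref. [2].

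As in that work, we take $\lambda$ and $\lambda'$ real and define them in the down-quark mass basis. We assume that the squarks are heavy and aligned with the down quarks, and that sleptons do not mix with Higgs bosons. Let $\eta=(\eta^+,\eta^0)$ be the conjugate of the third slepton doublet, so that $\eta^0=\tilde\nu^*$ and $\eta^+$ is the antistau. With signs absorbed into the couplings,

$$-{\cal L}=\lambda'\left(V_{pb}\,\bar u^p_L\eta^++\bar b_L\eta^0\right)b_R+\lambda\left(\bar\nu_{eL}\eta^++\bar e_L\eta^0\right)e_R+\text{h.c.} \tag{2}$$

The couplings are normalized at the top mass. At tree level the doublet is split by

$$D\equiv m_{\tilde\tau}^2-m_{\tilde\nu}^2=m_W^2|\cos2\beta|\le m_W^2 . \tag{3}$$

The lowest order partial widths are $\Gamma_{ee}=\lambda^2m_{\tilde\nu}/16\pi$ and $\Gamma_{bb}=3\lambda'^2m_{\tilde\nu}/16\pi$. For total width $\Gamma_{\tilde\nu}$, the peak cross section into $b\bar b$ is

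$$\sigma^0=\frac{8\pi\,\Gamma_{ee}\Gamma_{bb}}{m_{\tilde\nu}^2\Gamma_{\tilde\nu}^2}=\frac{3(\lambda\lambda')^2}{32\pi\,\Gamma_{\tilde\nu}^2}. \tag{4}$$

The product $\lambda\lambda'$ therefore decides whether the resonance can be both wide and prominent, whatever other decays are open.

Earlier bounds and those obtained below are compared in Table I. We leave out the bound from neutrino masses, which gives $|\lambda'|\lesssim10^{-3}$ for generic soft terms [5]. A wide resonance presupposes that this mass contribution is absent, as it is when an $R$ symmetry suppresses $\mu$, the $A$ terms and the Majorana gaugino masses [6]. The processes considered here conserve lepton number and survive in that limit.

**Table I.** Upper bounds on the couplings. Masses in brackets are in units of 100 GeV.

| Coupling | Upper bound | Process |
|---|---|---|
| $\lambda\lambda'$ | $0.075\,[m_{\tilde\tau}]^2$ | $B\to e\nu$, Ref. [2] |
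| $\lambda\lambda'$ | $5.4\times10^{-3}\,[m_{\tilde\tau}]^2$ | $B\to e\nu$, current data |
| $\lambda\lambda'$ | $2.7\times10^{-3}\,[m_{\tilde\nu}]^2$ | $B_s\to e^+e^-$, Eq. (14) |
| $\lambda'$ | $0.6-1.3$ | $R_\tau$, as quoted in Ref. [2] |
| $\lambda'$ | about $0.2-0.3$ | inferred from $pp\to b\phi$ [7], $m_{\tilde\nu}\ge100$ GeV |
| $\lambda'$ | $0.17-0.27$ | $t\to b\tilde\tau$, $m_{\tilde\nu}=91-120$ GeV, Table II |

We begin with leptonic $B$ decays. An operator $C\,(\bar q_Lb_R)(\bar e_R\ell_L)$ gives the branching fraction

$$B=\frac{\tau_{B}\,|C|^2f_{B}^2\,m_{B}^5}{64\pi\,(m_b+m_q)^2}. \tag{5}$$

The standard model (SM) amplitude is negligible for electrons. We use [8] $f_B=190$ MeV, $f_{B_s}=230$ MeV, $\tau_{B^+}=1.64$ ps, $\tau_{B_s}=1.52$ ps, $|V_{ub}|=0.0037$ and $|V_{ts}V_{tb}|=|V_{cb}|=0.041$. At the top mass, $m_b+m_u=2.75$ GeV and $m_b+m_s=2.8$ GeV.

Stau exchange gives $C=V_{ub}\lambda\lambda'/m_{\tilde\tau}^2$ for $B\to e\nu$, the leading constraint on the product in Ref. [2]. With the 90% C.L. limit $B(B\to e\nu)<9.8\times10^{-7}$ [9], it now reads

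$$|\lambda\lambda'|<5.4\times10^{-3}\,[m_{\tilde\tau}/100\text{ GeV}]^2 . \tag{6}$$

The 90% C.L. limit $B(B_s\to e^+e^-)<9.4\times10^{-9}$ [10] requires $|C|<1.65\times10^{-10}\text{ GeV}^{-2}$, but Eq. (2) does not generate this decay at tree level.

It does so at one loop. Let $m_H$ be the charged Higgs mass, $x_i=m_i^2/m_t^2$, $y_t=\sqrt2m_t/v$ and $h(x)=\ln x/(x-1)$. We will show that the coefficient of $(\bar s_Lb_R)(\bar e_Re_L)$ is

$$C=-\frac{\lambda\lambda'}{m_{\tilde\nu}^2}\,\frac{y_t^2V_{ts}^*V_{tb}}{16\pi^2}\,F,\qquad F=x_H\,h(x_H)-\frac{D}{m_t^2}\,h(x_{\tilde\tau}), \tag{7}$$

up to terms suppressed by $m_W^2/m_H^2$ and a squark term discussed below. The function $F$ grows like $\ln(m_H^2/m_t^2)$, so raising the charged Higgs mass strengthens the constraint.

Related calculations exist. Dreiner, Nickel and Staub [11] bounded the muonic product $\lambda_{i22}\lambda'_{i33}$ numerically at one benchmark point, and did not apply their loop analysis to electrons. The diagrams we need have the topologies computed by Logan and Nierste [12] in the type II two-doublet model, where a single charged scalar plays the roles of both $H^\pm$ and $\tilde\tau$. In a two-doublet model with aligned couplings, the analogous amplitude is divergent and needs a free counterterm [13]. In our case the third doublet makes it finite and predictive.

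To derive Eq. (7) we work in 't Hooft–Feynman gauge at zero external momenta, with $m_s=m_e=0$. Besides Eq. (2) and the gauge couplings, we need

$$-{\cal L}\supset y_bV_{tb}\,\bar t_LG^+b_R-y_tV_{ts}^*\,\bar s_LG^-t_R-\frac{\sqrt2D}{v}\,G^+\eta^-\eta^0+\text{h.c.} \tag{8}$$

The last term follows from the quartic $-(2D/v^2)|\Phi^\dagger\eta|^2$ that splits the doublet, where $\Phi$ is the Higgs doublet with the vacuum expectation value. The $H^\pm$ Yukawa couplings are obtained by $y_b\to-y_b\tan\beta$ and $y_t\to y_t\cot\beta$.

Every diagram reduces to the integral $I(a,b,c)=\int_0^\infty u\,du/[(u+a)(u+b)(u+c)]$, for which

$$I(m_1^2,m_2^2,m_t^2)=\frac{x_1h(x_1)-x_2h(x_2)}{m_1^2-m_2^2},\qquad I(m_1^2,m_2^2,0)=\frac{\ln(x_1/x_2)}{m_1^2-m_2^2}. \tag{9}$$

We write $F=F_1+F_2+F_3+F_4$ and abbreviate $I_t=I(m_{\tilde\tau}^2,m_W^2,m_t^2)$ and $I_0=I(m_{\tilde\tau}^2,m_W^2,0)$.

The first term comes from the $b\to s$ self-energy. Corrections to the left-handed kinetic term affect $\bar b_L$ in the mass term and in the $\eta^0$ coupling identically, so they cause no misalignment. The chirality-flipping part comes from $G^\pm$–$t$ and $H^\pm$–$t$ loops. Their numerators are $y_ty_bm_t=y_t^2m_b$ with opposite signs, and the sum is finite. The mass term becomes $m_b(\bar b_L+\theta\,\bar s_L)b_R$, with $\theta=y_t^2V_{ts}^*V_{tb}F_1/16\pi^2$ and

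$$F_1=(m_H^2-m_W^2)\,I(m_H^2,m_W^2,m_t^2)=x_Hh(x_H)-x_Wh(x_W). \tag{10}$$

Rediagonalizing it produces a coupling $-\theta\lambda'\,\bar s_L\eta^0b_R$ in $-{\cal L}$. Sneutrino exchange then gives the $F_1$ part of Eq. (7).

Next come two vertex corrections, in which $b_R\to t_L$ through a stau and the stau converts to the sneutrino by exchanging a $G^\pm$ or $W^\pm$ with the quark line. For $G^\pm$ the numerator is $(\sqrt2D/v)\,y_tm_t=y_t^2D$. For $W^\pm$ it is $g^2k^2/2$, with $k$ the loop momentum. The sum over $u,c,t$ replaces $k^2$ by $m_t^2$, which gives $y_t^2m_W^2$. The two terms are

$$F_2=-D\,I_t,\qquad F_3=m_W^2\,I_t . \tag{11}$$

The corresponding vertex with $H^\pm$ is the neglected term of order $m_W^2/m_H^2$.

The last diagram is the box with $t$, $\tilde\tau$, $W$ and $\nu_e$ lines. Its Dirac structure $\gamma^\mu\not\!k\,P_R\otimes\not\!k\,\gamma_\mu P_L$ averages to $k^2P_R\otimes P_L$, since $\sigma^{\mu\nu}P_R\otimes\sigma_{\mu\nu}P_L=0$. The factor $k^2$ cancels the neutrino propagator. Summing over $u,c,t$,

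$$F_4=-m_{\tilde\nu}^2\,x_W\,(I_t-I_0)=-m_{\tilde\nu}^2\,x_W\,\frac{h(x_{\tilde\tau})-h(x_W)}{m_{\tilde\tau}^2-m_W^2}. \tag{12}$$

Adding the four terms,

$$F=x_Hh(x_H)-x_Wh(x_W)\left[1+\frac{m_W^2-D-m_{\tilde\nu}^2}{m_{\tilde\tau}^2-m_W^2}\right]+\frac{(m_W^2-D)m_{\tilde\tau}^2-m_{\tilde\nu}^2m_W^2}{m_t^2\,(m_{\tilde\tau}^2-m_W^2)}\,h(x_{\tilde\tau}). \tag{13}$$

Since $D+m_{\tilde\nu}^2=m_{\tilde\tau}^2$, the bracket vanishes and the last coefficient equals $-D/m_t^2$. This proves Eq. (7).

There are two checks. For $m_H=m_{\tilde\tau}$ we find $F/m_{\tilde\nu}^2=h(x_H)/m_t^2$, which reproduces the gauge-independent result of Ref. [12], including its normalization. The coefficient of $\ln m_H^2$ also matches the vertex term $-2y_t^2$ in the SM running of the down Yukawa matrix, a term that has no counterpart for $\lambda'$. In the supersymmetric theory both couplings run only through wave function factors, and they share those of the quarks. Alignment is therefore preserved there, up to $m_s^2/m_b^2$, and Eq. (7) does not depend on the high scale at which it is imposed.

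Superpartner loops add one further term, the known stop–higgsino correction to the down-quark mass matrix [14]. It replaces $F$ by $F_{\rm tot}=F+F_{\tilde t}$. At large $\tan\beta$ and for a common stop and higgsino mass $M$, its size is $|F_{\tilde t}|\simeq|\mu X_t|\tan\beta/2M^2$, where $X_t=A_t-\mu\cot\beta$. It can have either sign. It vanishes in the $R$-symmetric limit that suppresses the neutrino mass, whereas $F$ does not.

In that limit the type II bound from $b\to s\gamma$, $m_H>800$ GeV [15], applies. With the running mass $m_t=163$ GeV, the first term of $F$ is then at least 3.32. The second term increases with $D$ and decreases with $m_{\tilde\nu}$, so it is at most 0.32 for $m_{\tilde\nu}\ge m_Z$. Hence $F\ge3.0$. We take $y_t^2=0.80$, its value at the scale $\sqrt{m_tm_H}$; this choice carries an uncertainty of about 10%. The $B_s\to e^+e^-$ limit then gives

$$|\lambda\lambda'|<2.7\times10^{-3}\;\frac{3}{|F_{\rm tot}|}\;[m_{\tilde\nu}/100\text{ GeV}]^2 . \tag{14}$$

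For $F_{\rm tot}=3$ this improves on Eq. (6) by a factor $2m_{\tilde\tau}^2/m_{\tilde\nu}^2$. That factor ranges from 2 to 3.6, corresponding to 4 to 13 in cross section. The bound is independent of the identity of the LSP, and it applies equally to $\lambda_{121}\lambda'_{233}$ and a muon sneutrino.

It is not proof against cancellations. If $F_{\tilde t}$, or a small $\lambda'_{323}$, is adjusted so that $|F_{\rm tot}|<1.5\,m_{\tilde\nu}^2/m_{\tilde\tau}^2$, one must fall back on Eq. (6). We also do not claim to improve on direct searches at the masses where those are most sensitive. These are the LEP II collision energies, the vicinity of 125 GeV, and the region above 200 GeV covered by LHC dielectron searches (see Ref. [16] for a recast in a singlet model).

Inserting Eq. (14) with $F_{\rm tot}=3$ into Eq. (4) gives

$$\sigma^0<85\text{ pb}\;[1\text{ GeV}/\Gamma_{\tilde\nu}]^2\,[m_{\tilde\nu}/100\text{ GeV}]^4 . \tag{15}$$

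The bound of Ref. [2] allowed 65 nb in place of 85 pb. The wide $Z$ pole solution found there has $m_{\tilde\nu}=91.8$ GeV, $\lambda=0.013$ and $\lambda'=0.56$. It satisfies Eq. (6) for $D\simeq m_W^2$, but predicts ten times the allowed rate for $B_s\to e^+e^-$. The wide examples $A$, $B$ and $D$ of Ref. [2] exceed the allowed rate by factors of 9, 2 and 3.

A bound on the width itself requires a bound on $\lambda'$ alone. This comes from $t\to b\tilde\tau$ [2,17], a decay that Eq. (3) forces to be open when the sneutrino is light. We now take the sneutrino to be the LSP, and write $m=m_{\tilde\tau}$ and $r=m^2/m_t^2$, with the pole mass $m_t=172.5$ GeV. Then

$$R_t\equiv\frac{\Gamma(t\to b\tilde\tau)}{\Gamma(t\to bW)}=\kappa\lambda'^2,\qquad\kappa=1.16\,(1-r)^2 . \tag{16}$$

QCD corrections increase this ratio, and we omit them.

In units of $m/16\pi$, the stau widths are $\lambda^2$ for $e\nu$ and $c\lambda'^2$ for $cb$. Here $c=3K|V_{cb}|^2=6.6\times10^{-3}$, with a QCD factor $K=1.3$. Three-body decays were neglected in Ref. [2], but they matter at the small couplings now being probed, so we bound them from above.

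The gauge decay $\tilde\tau\to\tilde\nu f\bar f'$ has

$$\frac{d\Gamma}{dq^2}=\frac{N_fG_F^2\,|\mathbf p|^3}{6\pi^3(1-q^2/m_W^2)^2},$$

where $\mathbf p$ is the sneutrino momentum and $N_f=9.3$ counts the channels, including the QCD correction. With $\delta=m-m_{\tilde\nu}$ we have $q^2\le\delta^2$ and $|\mathbf p|^2\le(\delta^2-q^2)(m+m_{\tilde\nu})^2/4m^2$. Its width in the same units is therefore at most

$$w=\frac{2N_fG_F^2\,\delta^5\,(m+m_{\tilde\nu})^3}{15\pi^2\,m^4\,(1-\delta^2/m_W^2)^2}. \tag{17}$$

The decay $\tilde\tau\to Wb\bar b$ proceeds through a virtual top or a virtual sneutrino. Let $\delta'=m-m_W$. Relative to $3\lambda'^2m/16\pi$, the squares of the two amplitudes contribute

$$a_t\le\frac{G_Fm^2r^2}{8\sqrt2\pi^2}\int_0^1\frac{z^2(1-z)^2\,dz}{(1-rz)^2}\le\frac{G_Fm^2r^2}{192\sqrt2\pi^2(1-r)},$$

$$a_{\tilde\nu}=\frac{G_F}{4\sqrt2\pi^2m^4}\int_0^{\delta'^2}\frac{s\,\Lambda^{3/2}\,ds}{(m_{\tilde\nu}^2-s)^2}\le\frac{G_F(m+m_W)^3\,\delta'^7}{35\sqrt2\pi^2m^4(m_{\tilde\nu}^2-\delta'^2)^2}. \tag{18}$$

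In the first line $zm^2$ is the squared mass of the virtual top. We bounded its $W$ phase space factor by one and used $(1-rz)^2\ge4(1-r)z(1-z)$. In the second line $\Lambda=(\delta'^2-s)[(m+m_W)^2-s]$. By the triangle inequality, the $Wb\bar b$ and $ub$ widths together are at most a fraction $\rho=(\sqrt{a_t}+\sqrt{a_{\tilde\nu}})^2/|V_{cb}|^2+0.01$ of the $cb$ width. Thus

$$B(\tilde\tau\to cb)\ge\frac{c\lambda'^2}{\lambda^2+c(1+\rho)\lambda'^2+w}. \tag{19}$$

The chain $t\to b\tilde\tau$, $\tilde\tau\to cb$ has exactly the kinematics of the ATLAS search for $t\to bH^\pm$, $H^\pm\to cb$ [18]. The observed 95% C.L. limit on the product of branching fractions is at most 0.42% for masses from 60 to 160 GeV. The signal yield is proportional to $R_tB(\tilde\tau\to cb)/(1+R_t)^2$.

Let $P$ be the bound on $|\lambda\lambda'|$, so that $\lambda^2<P^2/\lambda'^2$. The resulting lower bound on the yield increases with $\lambda'$ as long as $R_t<1$, and it reaches the limit at $R_t<0.02$. Allowed couplings must therefore satisfy

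$$\kappa c\,\lambda'^6<4.4\times10^{-3}\left[c(1+\rho)\lambda'^4+w\lambda'^2+P^2\right]. \tag{20}$$

This constraint is weakest at $D=m_W^2$. The results for that case are given in Table II, and they hold for every $\lambda$.

**Table II.** Inputs to Eq. (20) and the resulting bounds for a sneutrino LSP. The width includes a QCD factor of 1.4. The last row does not use the loop calculation.

| $m_{\tilde\nu}$ (GeV) | 91.2 | 100 | 110 | 120 |
|---|---|---|---|---|
| $m_{\tilde\tau}$ (GeV) | 121.6 | 128.3 | 136.3 | 144.4 |
| $\kappa$ | 0.293 | 0.231 | 0.164 | 0.103 |
| $10^5\,w$ | 2.7 | 1.8 | 1.2 | 0.8 |
| $\rho$ | 0.05 | 0.07 | 0.11 | 0.19 |
| $\lambda'$, with $P$ from Eq. (14), $F_{\rm tot}=3$ | 0.17 | 0.19 | 0.22 | 0.27 |
| $\Gamma_{bb}$ (GeV) | 0.23 | 0.31 | 0.45 | 0.71 |
| $\lambda'$, with $P$ from Eq. (6) | 0.24 | 0.26 | 0.29 | 0.34 |

Mixing with sleptons heavier than the top does not weaken Eq. (20). Suppose the light stau has mass ratio $r_1$ and $\tilde\tau_L$ fraction $p$. The mean of $r$ over all states, weighted by their $\tilde\tau_L$ fractions, is still $\bar r=(m_{\tilde\nu}^2+D)/m_t^2$. Convexity of $[\max(1-r,0)]^2$ then gives $p(1-r_1)^2\ge(1-\bar r)^2$. All widths of the light stau scale with $p$, and $r_1\le\bar r$, so Eq. (19) still holds.

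For comparison, the CMS search for a $b$-associated scalar decaying to $b\bar b$ [7] limits $\tan\beta$ to about 14–20 at the low end of its mass range. Identifying $\lambda'$ with the Yukawa coupling $0.016\tan\beta$ gives the estimate in Table I. Our bound is comparable with it above 100 GeV, and it extends to the $Z$ pole. That search also closes a loophole in Eq. (3). Loops with TeV squarks add roughly $5\times10^3\lambda'^2\text{ GeV}^2$ to $D$. This shifts the coupling bounds in Table II by about 5% at most, and it lifts the stau above 160 GeV only for $\lambda'\gtrsim1$.

A narrow resonance under the $Z$, such as the second solution of Ref. [2], is not excluded by these bounds. It no longer improves the fit appreciably, however. Dermíšek, Kim and Raval [19] remarked that a scalar can shift $A_{FB}(b)$ only about as much as it shifts $R_b$, and this can be made exact. For $m_e=0$ and no transverse beam polarization, spin-0 exchange is isotropic and does not interfere with the $\gamma$ or $Z$. At each energy, the combination

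$$J=A_{FB}(b)\,\frac{R_b}{1-R_b}=\frac{\sigma_F^b-\sigma_B^b}{\sigma_{udsc}} \tag{21}$$

is therefore unchanged by any number of scalars whose hadronic decays are to $b\bar b$, whatever their masses and widths.

The final measurements are $A_{FB}(b)=0.0992\pm0.0016$ and $R_b=0.21629\pm0.00066$, with correlation $-0.10$ [20]. The SM values are 0.1030 and 0.21582 [21], giving $\chi^2=5.9$ for the pair. We treat the off-peak data, which carry little weight in these averages, as if taken on the peak. The measured $J$ is then low by $(3.4\pm1.6)\%$, so that $\chi^2\ge4.8$ for any spin-0 spectrum.

Detector acceptance does not alter the conclusion. An isotropic admixture enters each measurement with an average of the weight $4/[3(1+\cos^2\theta)]$, which lies between $2/3$ and $4/3$. The dilution of $A_{FB}(b)$ can thus be at most twice that implied by Eq. (21), and even then $\chi^2\ge3.5$. The largest possible gain from these two observables is $\Delta\chi^2=1.1$, or 2.3 in this extreme case. The gain found in 1996 was 6.5 [2].

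In conclusion, aligning the sneutrino coupling with the $b$ quark does not protect it from flavor-changing neutral currents. The resulting $B_s\to e^+e^-$ amplitude is finite and increases with the charged Higgs mass. Unless it is cancelled, it gives a stronger bound on $\lambda_{131}\lambda'_{333}$ than $B\to e\nu$, and it excludes the wide $Z$ pole solution and three of the four wide examples proposed for LEP. Together with top decays, it confines a sneutrino LSP between 91 and 120 GeV to a $b\bar b$ width below about 0.7 GeV. The SM rate for $B_s\to e^+e^-$ lies five orders of magnitude below the present limit, so improved searches will translate directly into stronger bounds on the cross section in Eq. (15).

---

[1] S. Dimopoulos and L. J. Hall, Phys. Lett. B **207**, 210 (1988); V. Barger, G. F. Giudice, and T. Han, Phys. Rev. D **40**, 2987 (1989).

[2] J. Erler, J. L. Feng, and N. Polonsky, Phys. Rev. Lett. **78**, 3063 (1997), hep-ph/9612397.

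[3] DELPHI Collaboration, arXiv:0901.4461; ALEPH Collaboration, Eur. Phys. J. C **49**, 411 (2007).

[4] H. K. Dreiner *et al.*, arXiv:2608.21033.

[5] L. J. Hall and M. Suzuki, Nucl. Phys. **B231**, 419 (1984); R. Barbier *et al.*, Phys. Rep. **420**, 1 (2005).

[6] See, *e.g.*, C. Frugiuele and T. Grégoire, Phys. Rev. D **85**, 015016 (2012).

[7] CMS Collaboration, JHEP **11** (2015) 071, arXiv:1506.08329.

[8] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[9] Belle Collaboration, N. Satoyama *et al.*, Phys. Lett. B **647**, 67 (2007).

[10] LHCb Collaboration, Phys. Rev. Lett. **124**, 211802 (2020).

[11] H. K. Dreiner, K. Nickel, and F. Staub, arXiv:1309.1735.

[12] H. E. Logan and U. Nierste, Nucl. Phys. **B586**, 39 (2000), hep-ph/0004139.

[13] X.-Q. Li, J. Lu, and A. Pich, JHEP **06** (2014) 022.

[14] K. S. Babu and C. Kolda, Phys. Rev. Lett. **84**, 228 (2000); G. Isidori and A. Retico, JHEP **11** (2001) 001.

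[15] M. Misiak, A. Rehman, and M. Steinhauser, JHEP **06** (2020) 175.

[16] L. Born, M. Pesut, and A. Valenti, arXiv:2612.19263.

[17] K. Agashe and M. Graesser, Phys. Rev. D **54**, 4445 (1996).

[18] ATLAS Collaboration, JHEP **09** (2023) 004, arXiv:2302.11739.

[19] R. Dermíšek, S.-G. Kim, and A. Raval, arXiv:1105.0773.

[20] ALEPH, DELPHI, L3, OPAL, and SLD Collaborations, Phys. Rep. **427**, 257 (2006).

[21] J. Haller *et al.*, Eur. Phys. J. C **78**, 675 (2018).
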